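# Untruncated Polyakov bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the full set of Polyakov bootstrap (PB) sum rules for a single 1d correlator with $\Delta_\phi=1$. Unitary crossing solutions with gap at least $2\Delta_\phi$ are shown to be in one-to-one correspondence with Stieltjes functions. Constant functions give exactly the solutions with the operator count of a generalized free field (GFF), and these form a single arc from the free boson to the free fermion. Rational functions give exactly the solutions with finitely many further operators, all of which are asymptotically free. We also prove that perturbation theory about the boson converges, that solutions of the truncated sum rules converge to each interior point of the arc, and that the solutions persist under small non-unitary deformations.

## 1 Introduction

The crossing equation of a 1d CFT can be traded for a discrete set of sum rules, two for each double twist operator [2–5]. These make the GFF a manifest solution and are a convenient starting point for finding interacting ones. The best studied example is the $\Phi^4$ flow, which appears numerically to join the free boson to the free fermion [6].

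*Numerical picture:* Ghosh, Paulos and Suchel conjectured that any solution made of one tower of operators and finitely many others becomes free at large dimension [7]. Kangshabanik, Kaviraj and Lal solved a truncation of the sum rules by gradient descent at $\Delta_\phi=1$ [1]. They found evidence that a solution, unitary or not, is singled out by its smooth connection to the GFF. Both methods assume that an exact sparse solution lies behind the numerics.

*Rigorous results:* Herček and Levine recently proved, for any $\Delta_\phi$, that feasible OPE maximization problems with gap at least $\sqrt2\Delta_\phi$ attain their optimum [8]. That theorem does not describe the spectrum of the optimizer. Exact interacting solutions with sparse spectra are known for the related problem of bulk locality [9], but to our knowledge they have not been constructed for the $\Phi^4$ flow.

*Untruncated Polyakov bootstrap:* We classify all unitary solutions with $\Delta_\phi=1$ and gap at least 2, with no assumption of weak coupling or sparseness (Theorem 1). Each carries a unique label $\tau(x)$, which is an arbitrary Stieltjes function. The asymptotic freedom of sparse solutions in this class follows (Theorem 2). The family sought in [1] exists all the way from the boson to the fermion, and there is no other solution in this class with the same operator count (Theorem 3). Connection to the GFF is therefore a consequence of the counting. Theorems 4 and 5 treat the truncation and the non-unitary deformations.

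At large dimension the sum rules are known to involve a Cauchy kernel in $\Delta^4$ [4, 6]. We show that in the variable $\Delta^2(\Delta-1)^2$ this holds at all dimensions, up to a small remainder. With the remainder frozen, the sum rules become a boundary Nevanlinna–Pick problem, which we solve by Potapov's method of matrix inequalities [11, 12]. Stieltjes parameters are classical in such problems [13]. The new step is that restoring the remainder is a contraction, uniformly over the whole solution space.

Section 2 reviews the sum rules and section 3 sets up the contraction. The theorems are proved in section 4, and section 5 lists what remains open. Estimates on Witten diagrams and some elementary sums are in the appendices.

## 2 Review of Polyakov bootstrap

### 2.1 Crossing symmetry and Polyakov blocks

Set $\Delta_\phi=1$ and $\lambda=\Delta(\Delta-1)$. We normalize the correlator so that crossing reads $\mathcal G(z)=\mathcal G(1-z)$, and write

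$$
\mathcal G(z)=\frac1{z^2}+\int d\rho(\Delta)\,4\lambda\,g_\Delta(z),\qquad 
g_\Delta=\frac{\Gamma(\Delta)^2}{2\Gamma(2\Delta-1)}\,z^{\Delta-2}\,{}_2F_1(\Delta,\Delta;2\Delta;z). \tag{2.1}
$$

An atom of $\rho$ is an OPE coefficient divided by its free value $2\lambda\Gamma(\Delta)^2/\Gamma(2\Delta-1)$. The free boson has unit atoms at $2,4,6,\dots$ and the free fermion at $3,5,7,\dots$. By a *solution* we mean a positive measure $\rho$ on $[2,\infty)$ for which (2.1) converges and is crossing symmetric on $0<z<1$.

The Polyakov block is the crossing symmetric sum of three exchange diagrams and a contact diagram. Its expansion has the form

$$
P_\Delta=g_\Delta-\frac{4(2\Delta-1)}{\pi^2}\sin^2\frac{\pi\Delta}2\sum_{h=2,4,\dots}\Big[\big(K(h)-K(2)\big)\partial_hg_h+\dot K(h)\,g_h\Big], \tag{2.2}
$$

where $K$ and $\dot K$ are two sequences depending on $\Delta$. Up to a triangular change of basis, the coefficients are the functional actions $\beta_k(\Delta)$ and $\alpha_k(\Delta)$. We use the following results of [4, 5].

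1. Every solution obeys the PB sum rules. That is, the double twist terms in $\int d\rho\,4\lambda\,(g_\Delta-P_\Delta)$ equal those of the free boson, term by term.
2. For every solution, $\rho([\Delta,\Delta+1])$ is bounded in $\Delta$.
3. At fixed $\Delta>1$, both $\alpha_k(\Delta)$ and $\beta_k(\Delta)$ divided by the $k$-th free OPE coefficient tend to zero as $k\to\infty$ (see also eq. (3.10) of [7]).

### 2.2 The sum rules as interpolation conditions

Write $\mu=h(h-1)$ and $t=h-\frac12$. A subscript $k$ means evaluation at $h_k=2k+2$. Define remainders $E$ and $\dot E$ by

$$
K(h)=\frac1\lambda+\frac{2\lambda}{\lambda^2-\mu^2}+E(h),\qquad 
\dot K(h)=\frac{8\lambda\mu t}{(\lambda^2-\mu^2)^2}+\dot E(h). \tag{2.3}
$$

**Lemma 1.** *The remainders extend holomorphically to $\operatorname{Re}\lambda>0$. If in addition $\operatorname{Re}\lambda^2\ge4$, then with $\ell=|\lambda|$,*

$$
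|E(h)|\le\frac{\min(\mu,\ell)}{2\ell^3},\qquad |\dot E(h)|\le\frac{2.9\,t}{\ell^3}. \tag{2.4}
$$

*For real $\lambda\ge2$ the constant $2.9$ can be replaced by $1.92$.*

The proof is in appendix A. Now use $y=\lambda^2-4$ as the spectral variable. The double twists sit at the nodes $x_k=\mu_k^2-4=0,140,896,\dots$. Define

$$
d\nu(y)=\frac{32}{\pi^2}\lambda^2(2\Delta-1)\sin^2\frac{\pi\Delta}2\,d\rho(\Delta),\qquad 
R(x)=\int d\nu(y)\Big(\frac1{y-x}-\frac1y\Big), \tag{2.5}
$$

and let $\rho_k=\rho(\{h_k\})$. The $\beta_k$ and $\alpha_k$ sum rules become

$$
R(x_k)=\epsilon_k,\qquad \int\frac{d\nu(y)}{(y-x_k)^2}+\frac{\rho_k}{t_k}=\frac{1+\theta_k}{t_k}, \tag{2.6}
$$

where

$$
\epsilon_k=-\int d\nu\,\frac{E(h_k)-E(2)}{2\lambda},\qquad 
\theta_k=-\int d\nu\,\frac{\dot E(h_k)}{8\mu_k\lambda}. \tag{2.7}
$$

Conversely, any positive $\rho$ obeying (2.6) and (2.7) is a solution. The second equation in (2.6) bounds $\rho([h_k-1,h_k+1])$ uniformly, so (2.1) converges. By (2.4), (2.6) and Cauchy–Schwarz, the absolute values of the coefficients in (2.2), integrated against $4\lambda\,d\rho$, grow at most polynomially in $h$. Since $g_h(z)$ and $\partial_hg_h(z)$ decay exponentially, we may exchange sum and integral. Then $\mathcal G$ equals the free boson correlator plus $\int d\rho\,4\lambda P_\Delta$, which is crossing symmetric.

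## 3 Polyakov bootstrap by interpolation

We first regard the *data* $d=(\theta,\epsilon)$ as given real sequences with $\epsilon_0=0$, and find all positive measures obeying (2.6). We then impose (2.7) as a fixed point equation. All decimal constants are rounded in the safe direction.

### 3.1 Setting up the problem

Let $\mathcal B$ be the set of data with

$$
\|\theta\|:=\sup_k\frac{3\mu_k}{4t_k}|\theta_k|\le0.14,\qquad 
\|\epsilon\|:=\sup_k\frac{|\epsilon_k|}{12\sqrt{t_k}}\le0.12. \tag{3.1}
$$

Note that $|\theta_0|\le\|\theta\|$ and that $|\theta_k|\le\frac7{18}\|\theta\|\le0.055$ for $k\ge1$. The Pick matrix of (2.6) is

$$
L_{kk}=\frac{1+\theta_k}{t_k},\qquad L_{kl}=\frac{\epsilon_k-\epsilon_l}{x_k-x_l}\quad(k\ne l).
$$

Appendix B shows that

$$
\sum_{l\ne k}t_l|L_{kl}|\le\|\epsilon\|, \tag{3.2}
$$

and that this sum is $O(k^{-3/2}\log k)$. So for $d\in\mathcal B$ the diagonal dominates and $L$ is positive definite. A Neumann series solves $Lu=b$ uniquely with $u_k/t_k$ bounded if $b$ is bounded, and with $u\in\ell^1$ if $\sum t_k|b_k|<\infty$.

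Define two vectors $c$ and $p$ by

$$
(Lc)_k=1\quad(k\ge0),\qquad p_0=1,\quad (Lp)_k=0\quad(k\ge1).
$$

Then $c_k/t_k=(1-\sigma_k)/(1+\theta_k)$, where $\sigma_k=\sum_{l\ne k}L_{kl}c_l$. The Neumann series gives $|c_k|/t_k\le1/0.74$. Hence $|\sigma_k|\le0.163$, and so $c_k/t_k\le1.231$ for $k\ge1$. This improves the bound on $\sigma_0$. For $p$ we multiply the $k$-th equation by $t_k$ and sum over $k\geq1$. The results are

$$
\sum_{k\ge1}\frac{c_k|\epsilon_k|}{x_k}\le0.148,\qquad c_k\ge0.747\,t_k,\qquad \sum_{k\ge1}|p_k|\le\frac{0.12}{0.825}\le0.146. \tag{3.3}
$$

Also $c_k=t_k+O(1)$, and $\kappa:=\sum_kp_k$ is positive.

We will need one decay property:

$$
u\in\ell^1,\quad (Lu)_k=O(k^{-7/2})\quad\Longrightarrow\quad u_k=O(k^{-5/2}). \tag{3.4}
$$

Indeed, off the diagonal $L_{kl}$ is $O(k^{-5/2}/|k-l|)$ for $k/2\le l\le2k$, and $O(k^{-7/2})$ otherwise. Using this once gives $u_k=O(k^{-3/2})$, and using it again gives (3.4). In particular (3.4) applies to $p$.

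Now introduce four meromorphic functions,

$$
A=\sum_k\frac{c_k}{x_k-x},\quad B=-x\sum_k\frac{p_k}{x_k-x},\quad 
C=-1+\sum_k\frac{c_k\epsilon_k}{x_k-x},\quad D=-x\sum_k\frac{p_k\epsilon_k}{x_k-x}.
$$

A *Pick function* is holomorphic with non-negative imaginary part in the upper half-plane. A *Stieltjes function* is a Pick function that is also holomorphic and non-negative on $(-\infty,0)$. Equivalently [13],

$$
\tau(x)=\tau_\infty+\int_{[0,\infty)}\frac{d\varsigma(y)}{y-x},\qquad \tau_\infty\ge0,\quad \varsigma\ge0,\quad\int\frac{d\varsigma}{1+y}<\infty.
$$

Let $\mathcal S$ consist of these functions together with $\tau\equiv\infty$. For $\tau\in\mathcal S$ put

$$
R_{d,\tau}=\frac{C+\tau D}{H},\qquad H=A+\tau B. \tag{3.5}
$$

The case $\tau=\infty$ is understood as a limit throughout.

We estimate this function at $x=is$ with $s>0$, using the norm

$$
\|R\|=\sup_{s>0}\frac{|R(is)|}{\omega(s)},\qquad \omega(s)=s\min\Big(\frac23,\ \frac{3.1}{(16+s^2)^{1/4}}\Big).
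$$

Both $\tau(is)$ and every term of $A(is)$ lie in the first quadrant, and $|B-1|\le0.146$. Thus $|H|\ge|A+\tau|-0.146|\tau|$ and $|A+\tau|^2\ge|A|^2+|\tau|^2$. It follows that

$$
|H|\ge\frac1{\sqrt2}\sum_k\frac{c_k}{|x_k-x|}+0.56|\tau|,\qquad |H|\ge0.854|\tau|,\qquad |H|\ge0.989|A|\ge\frac{0.738}\omega. \tag{3.6}
$$

The last step uses (3.3) and (B.1). Moreover $|C|\le1.148$, and (B.2) gives $|D|\le0.0085\,\omega$. Therefore

$$
\|R_{d,\tau}\|\le\frac{1.148}{0.738}+\frac{0.0085}{0.854}\le1.57. \tag{3.7}
$$

### 3.2 Solution for fixed data

**Lemma 2.** *For $d\in\mathcal B$, the relation $R=R_{d,\tau}$ is a bijection between positive measures $\rho$ on $[2,\infty)$ obeying (2.6) and functions $\tau\in\mathcal S$.*

*Proof.* We start with an algebraic identity. For complex numbers $R$ and $x\notin\{x_k\}$, let

$$
b_k=\frac{\epsilon_k-R}{x_k-x},\qquad u=L^{-1}b,\qquad U=\sum u_k,\qquad V=\sum\epsilon_ku_k.
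$$

Multiply $(x_k-x_l)L_{kl}=\epsilon_k-\epsilon_l$ by $f_ku_l$ and sum. For $f=p$ and $f=\bar u$ the sums converge absolutely by (3.4), and we get

$$
x\,f\cdot b-\sum_lx_lu_l(Lf)_l=(R-V)\sum_kf_k-(1-U)\,f\cdot\epsilon.
$$

The choice $f=\bar u$ gives $\operatorname{Im}R-\operatorname{Im}x\;u^\dagger Lu=\operatorname{Im}[(R-V)(1-\bar U)]$. The choice $f=p$ gives $RB-D=\kappa(R-V)-(1-U)\,p\cdot\epsilon$. Finally $1-U=1-c\cdot b=RA-C$. Together these say

$$
\operatorname{Im}R-\operatorname{Im}x\;u^\dagger Lu=\frac1\kappa\operatorname{Im}\Big[(RB-D)\,\overline{(RA-C)}\Big]. \tag{3.8}
$$

Taking $x$ real gives $AD-BC=\kappa$. The terms in $|R|^2$ show that $Q=A/B$ has positive imaginary part in the upper half-plane. When $R$ has the form (3.5), the right side of (3.8) equals $\kappa^{-1}|RB-D|^2\operatorname{Im}\tau$.

Suppose $\rho$ obeys (2.6), and take $R=R(x)$. Then $L$ is the Gram matrix of the functions $1/(y-x_k)$ in $L^2(\nu)$, plus a non-negative diagonal matrix. The $b_k$ are the overlaps of these functions with $1/(y-x)$. By Cauchy–Schwarz,

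$$
u^\dagger Lu\le\frac{\operatorname{Im}R}{\operatorname{Im}x}. \tag{3.9}
$$

Hence the function $\tau$ defined by (3.5) is a Pick function or $\infty$. In the first case consider the Pick function

$$
-\frac1{Q+\tau}=\frac{B(RB-D)}{\kappa}.
$$

It is holomorphic and real on the negative axis, so it increases there. It tends to zero as $x\to0^-$, so it is negative. Since $A,B>0$ on that axis, $\tau$ is holomorphic and non-decreasing there, with $\tau>-Q$. As $Q(-\infty)=0$, we conclude that $\tau\ge0$. Thus $\tau\in\mathcal S$.

Conversely let $\tau\in\mathcal S$ and $R=R_{d,\tau}$. Then (3.9) holds, so $R$ is a Pick function. It is holomorphic and real on the negative axis, where $H>0$. By (3.9),

$$
|b_k|^2\le L_{kk}\,\frac{\operatorname{Im}R}{\operatorname{Im}x}.
$$

At $x=x_k+i\eta$ this implies $|R-\epsilon_k|\le L_{kk}\eta$. So $R(x_k)=\epsilon_k$, and the Herglotz measure $\nu$ of $R$ obeys $\int d\nu/(y-x_k)^2\le L_{kk}$. There is no linear term in $R$, by (3.7), and $R(0)=0$. Hence $R$ has the form (2.5). That equation defines $\rho$ away from the nodes, and (2.6) defines $\rho_k\ge0$. ∎

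### 3.3 Restoring the remainder

Let $T_\tau(d)$ be the data obtained by inserting the measure of $R_{d,\tau}$ into (2.7).

**Lemma 3.** *For every $\tau\in\mathcal S$, the map $T_\tau$ sends $\mathcal B$ into the smaller set $\|\theta\|\le0.137$, $\|\epsilon\|\le0.118$. It is a contraction with constant $0.88$ in the norm*

$$
\|d\|=\max\big(\|\theta\|/0.213,\ \|\epsilon\|/0.075\big).
$$

*Proof.* Each kernel $f$ in (2.7) is holomorphic and $O(|y|^{-2})$ in $\operatorname{Re}y\ge0$. Cauchy's formula gives

$$
\int f\,d\nu=\frac1{2\pi}\int_{-\infty}^\infty f(is)R(is)\,ds. \tag{3.10}
$$

The exchange of integrals is allowed because the integrand of $R(is)$ stays in one quadrant. Lemma 1 and (B.3) show that this linear map from $R$ to data obeys

$$
\|\theta\|\le0.213\,\|R\|,\qquad \|\epsilon\|\le0.075\,\|R\|. \tag{3.11}
$$

With (3.7), the image of $\mathcal B$ has $\|\epsilon\|\le0.118$. For $\theta$ we use the real bound of Lemma 1 instead:

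$$
\|\theta\|\le0.18\int\frac{d\nu}{\lambda^4}\le0.18\,L_{00}\le0.137.
$$

By (3.11) and the convexity of $\mathcal B$, it remains to show that the derivative $\delta R$ of $R_{d,\tau}$ in any direction with $\|\delta d\|=1$ has norm at most $0.88$.

Differentiating $Lc=1$ gives $|\delta c_k|/t_k\le0.288/0.74^2\le0.526$. Hence

$$
\sum_{l\ne k}|\delta(L_{kl}c_l)|\le\frac{0.075}{0.74}+0.12\cdot0.526\le0.165. \tag{3.12}
$$

For $k\ge1$ we have $|\delta\theta_k|\le0.083$. Differentiating the equations for $c_k$ and $p_k$ then gives

$$
\frac{|\delta c_k|}{c_k}\le\frac{0.083}{0.945}+\frac{0.165}{0.837}\le0.285,\qquad 
\sum_k|\delta p_k|\le\frac{0.075+0.158\cdot0.146}{0.825}\le0.12.
$$

In particular $|\delta B|\le0.12$, and $|\delta D|\le0.0122\,\omega$ by (B.2).

Now $H\delta R=\delta C+\tau\,\delta D-R(\delta A+\tau\,\delta B)$. In the $k=0$ term of $\delta A$ substitute

$$
\delta c_0=-\frac{c_0\,\delta\theta_0}{1+\theta_0}-\frac{\delta\sigma_0}{L_{00}}.
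$$

The first piece is at most $0.248\,c_0$ in size. The second combines with $\delta C$ into

$$
\sum_{k\ge1}\frac{\delta(c_k\epsilon_k)}{x_k}\Big[\frac{x_k}{x_k-x}-\frac{R}{xL_{00}}\Big].
$$

For imaginary $x$ and $y>0$, the number $y/(y-x)$ lies in the disc $|\zeta-\frac12|\le\frac12$. So does

$$
\frac{R}{xL_{00}}=\int\frac{d\nu}{L_{00}\,y^2}\,\frac y{y-x},
$$

since the measure here has mass at most 1. The bracket therefore has modulus at most 1, and the sum is at most $0.165$ by (3.12). Collecting terms,

$$
|H\delta R|\le0.165+0.0122\,\omega|\tau|+|R|\Big[0.285\sum_k\frac{c_k}{|x_k-x|}+0.12|\tau|\Big].
$$

Finally (3.6) and (3.7) give

$$
\|\delta R\|\le\frac{0.165}{0.738}+\frac{0.0122}{0.854}+1.57\cdot0.285\sqrt2<0.88.\qquad\blacksquare
$$

## 4 Exact solutions for a single correlator

### 4.1 All unitary solutions

**Theorem 1.** *Every solution has its data $d$ in $\mathcal B$, and has $R=R_{d,\tau}$ for a unique label $\tau\in\mathcal S$. Every $\tau\in\mathcal S$ is the label of exactly one solution. Its data are the limit of the iterates $T_\tau^j(0)$, with error $O(0.88^j)$.*

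*Proof.* Let $\rho$ be a solution. By fact 2 of section 2.1, $\int d\nu\,\lambda^{-13/4}$ is finite. Lemma 1 gives $|E|\le\frac12\mu^{1/4}\lambda^{-9/4}$, so the data $d$ have finite norm.

Suppose $d\notin\mathcal B$. Solutions form a convex set, the data are linear in $\rho$, and the free boson has zero data. Some mixture of $\rho$ with the free boson therefore has data $d'$ on the boundary of $\mathcal B$. By Lemma 2, $d'=T_\tau(d')$ for some $\tau$. This contradicts Lemma 3, so $d\in\mathcal B$.

Lemma 2 now assigns a unique label to $\rho$. It also identifies the solutions with label $\tau$ with the fixed points of $T_\tau$ in $\mathcal B$. By Lemma 3 there is exactly one. ∎

### 4.2 Sparse solutions are asymptotically free

The free boson has $R=0$ and label $\tau=\infty$. We set it aside in the next statement.

**Theorem 2.** *Let a solution have discrete spectrum $\Delta_0<\Delta_1<\cdots\to\infty$. If its label is not rational, then $\Delta_n-2n\to-\infty$. A rational label with $m$ poles always gives a discrete spectrum, with*

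$$
\Delta_n-2n=\begin{cases}2-2m+O(n^{-2}),&\tau_\infty>0,\\ 3-2m+o(1),&\tau_\infty=0,\end{cases}
\qquad \rho(\{\Delta_n\})\to1. \tag{4.1}
$$

Thus, whenever the operator count exceeds that of a GFF by a bounded amount, the dimensions and OPE coefficients approach those of the free boson or the free fermion. This is the behaviour conjectured in [7].

*Proof.* By (3.5), the spectrum is discrete exactly when $\tau$ is meromorphic. Write $\tau=\tau_1/\tau_2$ with entire functions that have no common zero. Let $\Pi$ be entire, with simple zeros at the nodes and no other zeros.

*Step 1: the spectrum is the zero set of $\Phi=\Pi\,(\tau_2A+\tau_1B)$.* Away from the nodes this follows from (3.5) and $AD-BC\ne0$. At a node, compare $R$ with $R_0=C/A$. The equation $Lc=1$ gives $R_0'(x_k)=L_{kk}$, so $\rho_k=-t_k(R-R_0)'(x_k)$. Also

$$
R-R_0=\frac{\kappa\tau}{AH}=\frac{\kappa\,\tau_1\Pi^2}{(\Pi A)\,\Phi}. \tag{4.2}
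$$

The left side vanishes at $x_k$, while $\Pi A$ does not. If $\Phi(x_k)\ne0$, the zero of (4.2) is at least double and $\rho_k=0$. If $\Phi(x_k)=0$, then $\tau_1(x_k)\ne0$, the zero is simple and $\rho_k\ne0$.

*Step 2: counting.* Since $c_k>0$, the function $A$ has one zero $\xi_k$ in each interval $(x_k,x_{k+1})$ and no others. For $\tau\equiv0$ these are the spectrum. Otherwise merge the $\xi_k$ with the zeros of $\tau$ into a sequence $\eta_0\le\eta_1\le\cdots$.

The Pick function $-B/A-1/\tau$ is negative on the negative axis and has its poles at the $\eta_n$. It has one zero before the first pole and one between consecutive poles. The zeros $y_n$ of $\Phi$ are these zeros together with the repeated values among the $\eta_n$. All are simple, and

$$
\eta_{n-1}\le y_n\le\eta_n. \tag{4.3}
$$

*Step 3: asymptotics.* Let $\mathsf s=\sin\frac{\pi\Delta}2$ and $\mathsf c=\cos\frac{\pi\Delta}2$. Take $x=\lambda^2-4$, with $\operatorname{Re}\Delta\to\infty$ and $|\operatorname{Im}\Delta|\le1$. Partial fractions give

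$$
\sum_k\frac{t_k}{x_k-x}=\frac{\Psi(-\lambda)-\Psi(\lambda)}{8\lambda},\qquad 
\Psi(\lambda)=\sum_\pm\psi\Big(\tfrac34\pm\tfrac12\sqrt{\lambda+\tfrac14}\Big),
$$

where $\psi$ is the digamma function. By reflection and Stirling's formula, $\Psi(\lambda)-\Psi(-\lambda)=\pi\mathsf c/\mathsf s+o(1)$.

For $0\le j\le2$ one has $|\mathsf s|\sum_kt_k^j/|x_k-x|=O(|\Delta|^{j-3}\log|\Delta|)$. Since $c_k=t_k+O(1)$ and $p_k=O(k^{-5/2})$, we obtain

$$
\mathsf sA=-\frac\pi{8\lambda}\big(\mathsf c+o(1)\big),\quad \mathsf sB=\kappa\mathsf s+o(1),\quad \mathsf sC=-\mathsf s+o(1),\quad \mathsf sD=O(1). \tag{4.4}
$$

These estimates hold in a strip and may be differentiated. In particular $\xi_k$ corresponds to $\Delta=2k+3+o(1)$. A non-rational meromorphic $\tau$ has infinitely many zeros, so (4.3) gives $\Delta_n-2n\to-\infty$.

*Step 4: rational $\tau$ with $\tau_\infty>0$.* Here $\tau$ has $m$ zeros and $\mathsf sH=\kappa\tau_\infty\mathsf s+o(1)$. With (4.3) this gives $\Delta_n-2n\to2-2m$.

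As a function of $\Delta$, the ratio $(R-R_0)/\mathsf s^2$ has residue $-16\lambda\rho(\{\Delta_n\})/\pi^2$ at large $\Delta_n$, whether or not $\Delta_n$ is a node. Then (4.2) and (4.4) give $\rho(\{\Delta_n\})\to1$.

For the rate, note that $\int d\nu/y=-R(-\infty)$ is finite. Lemma 1 then shows that $\epsilon$ is bounded, and the argument for (3.4) improves to $p_k=O(k^{-3})$. The value of $\mathsf sH$ at $\Delta=h_k$ is proportional to $(c_k-\tau x_kp_k)/(\mu_kt_k)=O(k^{-2})$. Its slope stays away from zero, so the nearby zero is at distance $O(k^{-2})$.

*Step 5: rational $\tau$ with $\tau_\infty=0$.* If $m\ge1$, then $\tau$ has $m-1$ zeros, and at large $x$ it is negative and $O(\lambda^{-2})$. By (4.4), the large zeros of $H$ lie just to the right of the $\xi_k$. With (4.3) this gives $\Delta_n-2n\to3-2m$, which also holds for $\tau\equiv0$. Near these points $R=8\lambda(\mathsf s+o(1))/[\pi(\mathsf c+o(1))]$, and the residue gives $\rho(\{\Delta_n\})\to1$. ∎

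### 4.3 From the boson to the fermion with no extra state

**Theorem 3.** *The solutions with discrete spectrum and $\limsup(\Delta_n-2n)>1$ are exactly those with a constant label $\tau\in[0,\infty]$. They have the following properties.*

1. *They form a continuous arc from the free boson ($\tau=\infty$) to the free fermion ($\tau=0$). Along it, $\Delta_0$ takes every value in $[2,3]$.*
2. *Each dimension and OPE coefficient is real analytic in $g=1/\tau$ for $0\le g<\infty$. Its perturbation series in $\gamma_0=\Delta_0-2$ has a positive radius of convergence.*
3. *No other solution has its spectrum contained in that of a point of the arc. In particular these are extreme points of the set of solutions.*

*Proof.* The first claim follows from Theorem 2. The free fermion has $\Delta_n-2n=3$, so its label is $\tau=0$.

For $0<\tau<\infty$, the first bound in (3.6) shows that a small complex change of $(d,\tau)$ makes a small relative change in $H$, uniformly on the imaginary axis. So (3.10) extends $T_\tau(d)$ holomorphically. By Lemma 3, $1-\partial_dT$ is invertible, and the implicit function theorem makes $d$ analytic in $\tau$. The simple zeros of $\Phi$ and the residues used in Step 4 are then analytic too.

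Near $g=0$, write $R=(gC+D)/(gA+B)$ and indent the contour in (3.10) slightly to the left of $x=0$. The remainders are bounded in $h$ on the indentation (appendix A.2). For small complex $g$ and $d$ the denominator stays close to 1, and $T=O(|g|+\|d\|^2)$. The implicit function theorem applies again. The first zero of $\Phi$ is at $x=\frac32g+O(g^2)$, so $\gamma_0=g/8+O(g^2)$ is an analytic coordinate.

For continuity at $\tau=0$, note that $\mathcal B$ is compact under termwise convergence. In that topology $c$, $p$ and $T_\tau(d)$ are continuous in $(d,\tau)$, by dominated convergence. Since the fixed point is unique, $d(\tau)\to d(0)$. Then $\Phi$ and $R$ converge locally uniformly, and so do the OPE data.

Finally, suppose a different solution is supported on the same spectrum. It cannot omit an operator, since that would give $\liminf(\Delta_n-2n)\ge4$, against Theorem 2. By (4.1), the ratios of the two sets of coefficients tend to 1. We can therefore follow the line through the two solutions until a first coefficient vanishes. This produces a solution that omits an operator, a contradiction. ∎

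### 4.4 Convergence of the truncation

The scheme of [1] keeps $N+1$ operators and the sum rules $\alpha_0,\dots,\alpha_N$ and $\beta_1,\dots,\beta_N$. Its loss function is a positively weighted sum of their squares.

**Theorem 4.** *Fix a constant $0<\tau<\infty$. For all large $N$, the truncated sum rules have an exact solution with $N+1$ operators and positive coefficients, such that for each fixed $n$ the dimension and coefficient of the $n$-th operator differ from their values on the arc by $O(N^{-2}\log N)$.*

*Proof.* Repeat section 3 with indices $k\le N$. Only the last bound in (3.6) used infinitely many nodes. Now $|A|\ge0.747/\omega-O(N^{-2})$. Together with $|H|\ge0.989|A|$ and $|H|\ge0.854\tau$, this again gives $|H|\ge0.738/\omega$ for large $N$. So the truncated map $T^N_\tau$ is a contraction and has a fixed point $d^N$.

The corresponding $\Phi$ is a polynomial of degree $N+1$ with simple non-negative zeros. None lies at an omitted node, since $H=\kappa\tau+o(1)$ there. The fixed point thus describes $N+1$ operators with finite positive coefficients.

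Let $d$ be the exact data restricted to $k\le N$. By Step 4 above, $\epsilon$ is bounded and $p_k=O(k^{-3})$. Therefore

$$
\sup_{k\le N}\sum_{l>N}t_l|L_{kl}|=O(N^{-2}\log N),\qquad \sum_{l>N}\Big(|p_l|+\frac{t_l}{x_l}\Big)=O(N^{-2}).
$$

Truncation thus changes $c_k/t_k$ uniformly, and $p$ in $\ell^1$, by $O(N^{-2}\log N)$. By (3.6) it changes $R$ by the same order in norm. Then (3.11) gives $\|T^N_\tau(d)-d\|=O(N^{-2}\log N)$, and the contraction property gives the same bound for $\|d^N-d\|$. The bound passes to each simple zero and its residue. ∎

### 4.5 Deformations with extra states

The non-unitary example of [1] adds an operator of dimension 1 with a negative coefficient. The next result covers this case when the coefficient is small.

**Theorem 5.** *Fix finitely many dimensions $\tilde\Delta_i\ge1$, none an even integer. There is $\eta>0$ with the following property. For any real coefficients $|\tilde a_i|<\eta$ and any $\tau\in\mathcal S$, exactly one positive $\rho$ with data in $\mathcal B$ and label $\tau$ solves the sum rules together with these extra operators. The resulting correlator is crossing symmetric.*

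*For constant $0<\tau<\infty$, the measure $\rho$ is a single tower with $\Delta_n-2n\to2$ and $\rho(\{\Delta_n\})\to1$. Its OPE data are analytic in $(\tau,\tilde a_i)$.*

*Proof.* An extra operator adds a multiple of $K(h_k)-K(2)$ to $\epsilon_k$ and a multiple of $\dot K(h_k)/\mu_k$ to $\theta_k$. Appendix A.2 shows that $K$ and $\dot K$ are $O(\sqrt h)$, so these sources $\tilde d_i$ have finite norm. The equation to solve is

$$
d=T_\tau(d)+\sum_i\tilde a_i\tilde d_i.
$$

By Lemma 3, the right side is a contraction of $\mathcal B$ into itself for small $\eta$, independently of $\tau$. Crossing follows as in section 2.2. The remaining claims follow as in Theorems 2 and 3, since the proof of (4.1), apart from the rate, used only $d\in\mathcal B$. ∎

## 5 Discussion and outlook

At $\Delta_\phi=1$, the unitary solutions with gap at least 2 have the same parametrization as those of an indeterminate Stieltjes moment problem, with the two free theories as the extreme labels. The label is a finite-$\Delta_\phi$ analogue of the S-matrix that emerges in flat space limits [3, 7, 14]. Several questions are not settled here.

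1. **OPE maximization:** We have not proved that the arc coincides with the optimizers of [8], or that $\Delta_0$ is monotonic along it. The numerics of [1, 6] support both statements. By Theorem 3, an optimizer lies on the arc as soon as it has the free operator count.

2. **Truncation:** Theorem 4 concerns exact zeros of the loss at fixed $\tau$, and does not analyse gradient descent. At fixed $\Delta_0$ a faster rate $N^{-6}$ is expected [6].

3. **Larger deformations:** Theorem 5 allows any label but only small extra coefficients. For large negative ones the Pick matrix may become indefinite, which suggests using the generalized function classes of [12].

4. **Other correlators:** Our constants are specific to $\Delta_\phi=1$. The recursion behind Lemma 1 exists for all external dimensions [10], so other values of $\Delta_\phi$ and mixed correlators are natural next cases.

## A Estimates on Witten diagrams

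### A.1 The recursion

We normalize the contact diagram as $W^{\rm con}=\sum_{h\ \rm even}\partial_hg_h$. Each exchange diagram obeys $(\lambda-\mathcal C)W=W^{\rm con}$, where $\mathcal C$ is the Casimir of its own channel [10]. In the direct channel the spectral representation expresses $W^{(s)}$ as the sum of the residues of

$$
\frac{\pi^2g_h}{4\sin^2(\pi h/2)\,(\lambda-\mu)}
$$

at $h=\Delta,2,4,\dots$. This fixes the prefactor in (2.2).

In the crossed channel write $W^{(t)}=\sum_{h\ge2}[v(h)\partial_hg_h+\dot v(h)g_h]$. The $u$-channel diagram has an extra factor $(-1)^h$. Hence

$$
K=\frac1{\lambda-\mu}+2v,\qquad \dot K=\frac{2t}{(\lambda-\mu)^2}+2\dot v.
$$

The crossed Casimir $\mathcal C_t=\partial_z\,z\,\partial_z(1-z)^2$ has the three-term action found in [10]. In our normalization,

$$
\mathcal C_tg_h=\frac{(h-1)(h-2)^2}{2(2h-3)}g_{h-1}-\frac\mu2g_h+\frac{h(h+1)^2}{2(2h+1)}g_{h+1}.
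$$

Let subscripts $\pm$ on a sequence denote evaluation at $h\pm1$, and set

$$
Mu=\frac{(h-1)u_++h\,u_-}{2h-1},\qquad \mathcal T^{\pm}=\lambda+\frac\mu2(1\pm M).
$$

Matching coefficients gives, for $h\ge2$ and with $v(1)=\dot v(1)=0$,

$$
\mathcal T^-v=\mathbf 1_{\rm even},\qquad 
\mathcal T^-\dot v=\frac{2t}\mu(\lambda v-\mathbf 1_{\rm even})+\frac\mu{8t^2}(v_+-v_-). \tag{A.1}
$$

Fact 3 of section 2.1 says that $v$ and $\dot v$ are $o(\mu)$ for even $h$. By (A.1) the same holds for odd $h$.

### A.2 A maximum principle

The operator $M$ is an average with $M\mu=\mu$. Let $\operatorname{Re}\lambda>0$ and $q=|\lambda+\mu/2|-\mu/2\ge\operatorname{Re}\lambda$. Suppose that $u(1)=0$, $u=o(\mu)$ and $\chi\ge0$. Then

$$
|\mathcal T^\pm u|\le q\chi+\frac\mu2(\chi-M\chi)\quad\Longrightarrow\quad|u|\le\chi. \tag{A.2}
$$

Otherwise $|u|-\chi-\delta\mu$ has a positive maximum for some small $\delta>0$. At that point $(q+\frac\mu2)|u|\le q\chi+\frac\mu2|u|$, a contradiction. If $\chi$ is concave in $\mu$, it is enough to check $|\mathcal T^\pm u|\le q\chi$.

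The principle also holds on a finite interval with zero boundary values. Removing the cutoff gives bounded solutions of (A.1), holomorphic in $\operatorname{Re}\lambda>0$, with $|v|\le1/\operatorname{Re}\lambda$. By uniqueness they continue the physical ones.

Since $Mt=t-\frac1{2t}$, the function $\chi=\sqrt t$ obeys $\frac\mu2(\chi-M\chi)\ge\chi/9$. So $v$ and $\dot v$ are $O(\sqrt t)$ uniformly as $\lambda\to0^+$. This covers $\tilde\Delta=1$ in Theorem 5.

### A.3 Proof of Lemma 1

Put $X=\lambda+\mu$ and $S=X_-X_+=X^2+2X-4\mu$. Extend (2.3) to all $h$ by

$$
2v=\frac1\lambda+(-1)^h\Big(\frac1X+E\Big),\qquad 2\dot v=(-1)^h\Big(-\frac{2t}{X^2}+\dot E\Big).
$$

Then $E(1)=0$ and $\dot E(1)=\lambda^{-2}$. Using $MX^{-1}=(X+2)/S$, equation (A.1) becomes

$$
\mathcal T^+E=-r,\qquad \mathcal T^+\dot E=\frac{2t}\mu(\lambda E-r\zeta)-\frac\mu{8t^2}(E_+-E_-), \tag{A.3}
$$

where

$$
r=\frac{2\mu^2}{XS},\qquad \zeta=\frac\lambda X-\frac{2\mu(X-1)}S.
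$$

Let $a=\operatorname{Re}\lambda$, $Z=\ell+\mu$ and $w=\mu/Z$. The hypothesis gives $a\ge2$ and $\ell^2\le2a^2-4$. We have

$$
\frac{|S|}{|X|^2}\ge1-\frac{2(\mu-a)}{|X|^2}\ge1-\frac1{4a},\qquad 
\frac{|X|^2}{Z^2}\ge\frac{1+a/\ell}2\ge0.8535\Big(1+\frac{0.414}{a^2}\Big).
$$

Multiplying these, and rationalizing $q$, gives

$$
\frac{|XS|}{Z^3}\ge0.788\Big(1-\frac1{4a}+\frac{0.54}{a^2}\Big)\ge\frac34,\qquad 
q\ge\frac{\ell^2+a\mu}Z\ge\ell(1-0.3w).
$$

For real $\lambda$ we have instead $XS\ge\frac78Z^3$ and $q=\ell$.

Since $2(X-1)/S=(t_-/X_-+t_+/X_+)/t$, the arguments of $\lambda/X$ and $2\mu(X-1)/S$ differ by at most $2|\arg\lambda|\le\pi/2$. Hence

$$
|\zeta|\le\frac Z{|X|}\,Y,\qquad Y=\sqrt{(1-w)^2+(16w/7)^2},\qquad \frac Z{|X|}\le1.083.
$$

We use the following bounds on $0\le w\le1$. All six functions are log-concave, so each has a single critical point to check.

| $F(w)$ | bound on $F$ | bound on $F/(1-0.3w)$ |
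|---|---|---|
| $2w^2(1-w)$ | $8/27$ | $3/8$ |
| $2w(1-w)^2$ | $8/27$ | $3/8$ |
| $2w(1-w)^2Y$ | $0.32$ | $0.37$ |

Now $\mu^2/Z^3=w^2(1-w)/\ell=w(1-w)^2\mu/\ell^2$. The first two rows give $|r|/q\le\min(\mu,\ell)/(2\ell^3)$. The right side is concave in $\mu$, so (A.2) proves the bound on $E$. For real $\lambda$, the constant $\frac12$ improves to $0.34$.

For $\dot E$, move the boundary value to the source, where it contributes $-\frac23\lambda^{-2}$ at $h=2$. Note that $w\le\frac12$ there. After division by $q$, the source terms have the following bounds in units of $t/\ell^3$.

| term | complex $\lambda$ | real $\lambda$ |
|---|---|---|
| $2t\lambda E/\mu$ | $1/0.85<1.18$ | $0.68$ |
| $2tr\zeta/\mu$ | $\frac83\cdot1.083\cdot0.37<1.07$ | $\frac{16}7\cdot0.32<0.732$ |
| $\mu(E_+-E_-)/(8t^2)$ | $0.10$ | $0.057$ |
| boundary | $4/(9\cdot0.85)<0.53$ | $0.445$ |

The totals are below $2.9$ and $1.92$. Since $t=\sqrt{\mu+1/4}$ is concave in $\mu$, (A.2) completes the proof. ∎

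## B Elementary sums and integrals

**Row sums.** To prove (3.2) we must show

$$
J_k=\sum_{l\ne k}\frac{t_l(e_k+e_l)}{|x_k-x_l|}\le\frac1{12},\qquad e_0=0,\quad e_l=\sqrt{t_l}\ \ (l\ge1).
$$

For $k=0,1,2$, the terms with $l\le5$ sum to less than $0.0736$, $0.0717$ and $0.052$ respectively. For $l\ge6$ use $x_l-x_k\ge0.97\,t_l^4$, together with the integral bounds $\sum_{l\ge6}t_l^{-5/2}\le0.00755$ and $\sum_{l\ge6}t_l^{-3}\le0.0016$. This gives $J_0,J_1,J_2<0.083$.

For $k\ge3$, use $x_l-x_k=(t_l^2-t_k^2)(t_l^2+t_k^2-\frac12)$ and the inequality $b+b^{3/2}\le1.04(1+b^2)$ with $b=t_l/t_k$. The $l$-th term is at most $1.05\,t_k^{-3/2}/[2|l-k|(1+b)]$. In terms of harmonic numbers $\mathsf H_j$,

$$
J_k\le1.05\,t_k^{-3/2}\big(\tfrac12\mathsf H_k+\tfrac14\mathsf H_{2k+2}\big).
$$

This decreases with $k$ and is below $0.082$ at $k=3$.

**The weight.** From its definition, $\omega(s)\ge\min\big(\frac23s,\sqrt{28s/3}\big)$. We claim that for any coefficients $t'_k\ge t_k$ with convergent sum,

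$$
\Big|\sum_k\frac{t_k'}{x_k-is}\Big|\ge\frac1{\omega(s)}. \tag{B.1}
$$

The imaginary part is at least $t_0/s=3/(2s)$. For the other branch, the real and imaginary parts add up to at least $\sum_kt_k/\max(x_k,s)$. Let $j$ be the last index with $x_j\le s$, and put $\Lambda=h_j(h_j+1)$. Then $\sum_{k\le j}t_k=\Lambda/4$. For $k\ge1$ we have $x_k\le\frac76\mu_-\mu_+$ at $h=h_k$, and $4t/(\mu_-\mu_+)=1/\mu_--1/\mu_+$ telescopes. So the sum is at least

$$
\frac\Lambda{4s}+\frac3{14\Lambda}\ge\sqrt{\frac3{14s}}.
$$

Dividing by $\sqrt2$ proves (B.1). For $k\ge1$ we also have

$$
\frac{s\sqrt{t_k}}{|x_k-is|}\le\min\Big(\frac{s\sqrt{t_1}}{x_1},\sqrt{\frac{s\,t_1}{2x_1}}\Big)\le0.04\,\omega(s). \tag{B.2}
$$

**The contour integrals.** On the imaginary axis $\ell^4=16+s^2$, so $s\,ds=2\ell^3d\ell$. Define

$$
I(\mu)=\frac1\pi\int_0^\infty\omega\,\frac{\min(\mu,\ell)}{\ell^4}\,ds=\frac2\pi\int_2^\infty\min\Big(\frac23,\frac{3.1}\ell\Big)\min(\mu,\ell)\,\frac{d\ell}\ell.
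$$

Then $I(2)=\frac8{3\pi}(1+\log2.325)<1.566$, and $I(\mu)<0.066+1.974\log\mu$ for $\mu\ge12$. For $\|R\|=1$, equations (2.4), (2.7) and (3.10) give

$$
\|\theta\|\le\frac{3\cdot2.9}{64}I(2)<0.213,\qquad 
|\epsilon_k|\le\frac{I(\mu_k)+I(2)}4\le\frac{1.632+3.948\log t_k}4\le0.9\sqrt{t_k}. \tag{B.3}
$$

These are the bounds (3.11).

## References

[1] K. Kangshabanik, A. Kaviraj and S. Lal, *Truncated Polyakov bootstrap*, arXiv:2609.01732.

[2] D. Mazáč, *Analytic bounds and emergence of AdS$_2$ physics from the conformal bootstrap*, arXiv:1611.10060.

[3] D. Mazáč and M. F. Paulos, *The analytic functional bootstrap I: 1D CFTs and 2D S-matrices*, arXiv:1803.10233.

[4] D. Mazáč and M. F. Paulos, *The analytic functional bootstrap II: natural bases for the crossing equation*, arXiv:1811.10646.

[5] D. Mazáč, *A crossing-symmetric OPE inversion formula*, arXiv:1812.02254.

[6] M. F. Paulos and B. Zan, *A functional approach to the numerical conformal bootstrap*, arXiv:1904.03193.

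[7] K. Ghosh, M. F. Paulos and N. Suchel, *Solving 1D crossing and QFT$_2$/CFT$_1$*, arXiv:2503.22798.

[8] F. Herček and N. Levine, *Existence of extremal solutions in the 1d conformal bootstrap*, arXiv:2611.09867.

[9] N. Levine and M. F. Paulos, *Bootstrapping bulk locality. Part II: interacting functionals*, arXiv:2408.00572.

[10] X. Zhou, *Recursion relations in Witten diagrams and conformal partial waves*, arXiv:1812.01006.

[11] V. Katsnelson, *On transformation of Potapov's fundamental matrix inequality*, arXiv:0706.1886.

[12] V. Bolotnikov and A. Kheifets, *Boundary Nevanlinna–Pick interpolation problems for generalized Schur functions*, arXiv:math/0507481.

[13] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems*, American Mathematical Society (1977).

[14] L. Córdova, Y. He and M. F. Paulos, *From conformal correlators to analytic S-matrices: CFT$_1$/QFT$_2$*, arXiv:2203.10840.
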